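# Designs for generalized linear mixed models via uniformly convergent information matrix approximations

Claude

*Autonomous unpublished manuscript*

## Abstract

Optimal design for a generalized linear mixed model requires the Fisher information matrix, which for a block of $m$ binary responses is a sum over $2^m$ outcomes. The closed-form approximations used in its place can fail under strong dependence. We construct a sequence of approximations, the $k$th of which involves at most $k+1$ responses at a time, and prove that its relative error in the Loewner order decays exponentially in $k^{1/2}$. The bound does not depend on the design, the block size, the parameter values, or the number and covariance of the random effects. It covers logit, probit, complementary log-log and Poisson log-linear models, and guarantees the efficiency of the resulting locally optimal and pseudo-Bayesian designs. For logit and probit models, a finite-dimensional version needs only bivariate normal integrals. At any fixed accuracy it has polynomial size, both for random slopes and for sparse crossed effects.

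We then use control variates of order one to solve the design problem for the slopes of a first-order logistic random intercept model, as $m$ and the block standard deviation $\sigma$ diverge at arbitrary rates. The optimal linear predictors follow a cosine-squared law with width proportional to $m^{1/3}$ if $m\ll\sigma^{3/2}$, and a normal law with variance proportional to $\sigma$ if $m\gg\sigma^{3/2}$. With one factor, two-point designs, which are optimal without block effects, have limiting efficiency below 45%.

## 1 Introduction

Experiments with binary or count responses are often run in blocks and analysed with a generalized linear mixed model. Without block effects, optimal designs for such responses are well understood. For first-order logistic regression with one unrestricted factor, for example, they use only two values of the linear predictor (Abdelbasit & Plackett, 1983; Yang et al., 2011). With random block effects, even the objective function is hard to obtain, since the information matrix is an average of ratios of integrals over all outcomes of a block.

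Most work therefore substitutes a matrix derived from marginal or penalized quasi-likelihood (Breslow & Clayton, 1993; Tekle et al., 2008; Shi, 2022) or from estimating equations (Niaparast, 2009; Woods & van de Ven, 2011). Simulation is the main alternative (Riviere et al., 2016; Ueckert & Mentré, 2017). Waite & Woods (2015) assessed designs from marginal approximations against the exact likelihood and found that they can be inefficient under strong dependence. They developed a large-variance approximation for the logistic random intercept model, and left open the treatment of other links and of more complex random effects. Jiang et al. (2022) derived the leading term of the information for large blocks at a fixed variance, and applied it to design. These deterministic approximations are justified numerically or in a particular limit, and none has an error that can be made uniformly small.

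We address two questions. The first is whether the information can be approximated to a prescribed relative accuracy, for every design and every strength of dependence, without enumerating outcomes. Section 3 shows that it can: interactions among $O\{\log^2(1/\epsilon)\}$ responses suffice for relative error $\epsilon$, for all the links above and any random effects structure. The second is what optimal designs look like when the blocks are too large for enumeration and the dependence is too strong for marginal methods. Section 4 answers this for the first-order logistic random intercept model, where the classical two-level structure is replaced by a continuous law. Proofs are in the appendices.

## 2 Preliminaries

### 2.1 Generalized linear mixed models

A block $\zeta=(x_1,\ldots,x_m)\in\mathcal X^m$ has responses $y=(y_1,\ldots,y_m)$ and standardized random effects $u\sim N(0,I_r)$. Different blocks are independent. Given $u$, the $y_j$ are independent with probability functions $p(y_j\mid t_j)$, where
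$$
t_j=\eta_j+z_j^{\rm T}u,\qquad \eta_j=f(x_j)^{\rm T}\beta,\qquad \beta\in\mathbb R^p .
$$
Random effects with regressors $z(x)$ and covariance matrix $G$ correspond to $z_j=G^{1/2}z(x_j)$. We allow the $z_j$ to be arbitrary, so an experiment with crossed effects can be treated as one block. The matrices $F$ and $Z$ have rows $f(x_j)^{\rm T}$ and $z_j^{\rm T}$.

Let $\ell(y,t)=\partial_t\log p(y\mid t)$ and $\omega(y,t)=-\partial_t\ell(y,t)$, and put $w(t)=E(\ell^2\mid t)=E(\omega\mid t)$. A subscript $j$ on $\ell$ or $\omega$ denotes evaluation at $(y_j,t_j)$.

**Assumption 1.** The responses are Poisson with log link, or binary with a smooth inverse link $h:\mathbb R\to(0,1)$ such that $h'>0$. Moreover $E\{w(t_j)\}<\infty$, and there is $c\in(0,1]$ such that $\omega(y,t)\ge c\,w(t)$ for all $y$ and $t$.

For logit and Poisson models $c=1$. For the complementary log-log link, with $x=e^t$, the two values of $\omega/w$ are $(e^x-1)/x$ and $(1-e^{-x})^{-1}-x^{-1}$, so $c=1/2$. For the probit link,
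$$
\frac{\omega(1,t)}{w(t)}=\frac{\omega(0,-t)}{w(t)}=\Big\{t+\frac{\phi(t)}{\Phi(t)}\Big\}\frac{1-\Phi(t)}{\phi(t)} .
$$
This is positive and continuous, with limits $\infty$ and $1$ as $t\to-\infty$ and $t\to\infty$. Hence the assumption holds; numerically $c\approx0.84$.

### 2.2 Information matrix

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2$ under the joint law of $(y,u)$. Let $P=E(\cdot\mid y)$ and $Q=I-P$. For a direction $v\in\mathbb R^p$, put $f_j=f(x_j)^{\rm T}v$. If $u$ were observed, the score in this direction would be $s=\sum_jf_j\ell_j$. The marginal score is $Ps$ (Louis, 1982), so the information matrix for $\beta$, with the variance components held fixed, satisfies
$$
v^{\rm T}M(\zeta)v=\|Ps\|^2. \tag{1}
$$
For binary responses, direct evaluation of (1) has $2^m$ terms. In the logistic random intercept model they can be grouped by the block total, as is familiar from the Rasch model. That reduction is not available for other links or for general $z_j$.

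### 2.3 Optimality criteria

An approximate block design $\xi$ is a finitely supported probability measure on $\mathcal X^m$, with information $M(\xi)=\int M(\zeta)\,\xi(d\zeta)$. It is locally $D$-optimal if it maximizes $\log|M(\xi)|$, and pseudo-Bayesian $D$-optimal if it maximizes the prior mean of this quantity (Chaloner & Larntz, 1989). A design whose objective function falls short of the supremum by $\delta$ has efficiency $e^{-\delta/p}$.

In Section 4 the variance is also unknown. There we use $D_s$-optimality, which maximizes $\log|M_s(\xi)|$, where $M_s$ is the information for the $q$ slopes after elimination of the intercept and the variance. The efficiency is then $e^{-\delta/q}$.

## 3 Approximations via control variates

### 3.1 Approximations of order $k$

For a vector field $b(y,u)\in\mathbb R^r$, define
$$
Tb=\operatorname{div}b+b^{\rm T}\Big(\sum_j\ell_jz_j-u\Big),
$$
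with derivatives taken in $u$. To make this precise, call $\varphi(y,u)$ a test function if it is $C^1$ in $u$, vanishes for large $|u|$, and is bounded together with its gradient. We call $b\in L^2$ *admissible* if there is $Tb\in L^2$ such that $\langle Tb,\varphi\rangle=-\langle b,\nabla\varphi\rangle$ for all test functions.

Taking for $\varphi$ the indicator of an outcome times a widening cut-off in $u$ shows that $PTb=0$. Hence
$$
v^{\rm T}Mv\le\|s-Tb\|^2 . \tag{2}
$$
The functions $Tb$ are the control variates of Assaraf & Caffarel (1999). That the infimum over $b$ gives equality in (2) is, in essence, the variational principle of Ball et al. (2003) and Artstein et al. (2004). The minimizing field depends on the whole outcome, however, and is no easier to find than $M$. We show that a field depending on only a few responses at a time is always nearly as good.

Let $E_j$ denote expectation over $y_j$, given $u$ and the other responses. Conditionally on $u$, the Hoeffding (1948) decomposition has orthogonal projections
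$$
\Pi_k=\sum_{|S|=k}\ \prod_{j\in S}(I-E_j)\prod_{j\notin S}E_j ,
$$
where $S$ ranges over subsets of $\{1,\ldots,m\}$. A function has *order at most $k$* if it is annihilated by $\Pi_l$ for every $l>k$. Equivalently, it is a sum of terms that each depend on $u$ and at most $k$ responses.

**Definition 1.** The approximation of order $k$ is the symmetric matrix $M_k(\zeta)$ such that $v^{\rm T}M_kv=\inf\|s-Tb\|^2$, the infimum being over admissible $b$ of order at most $k$.

This is a quadratic form in $v$, being the squared distance from $s$ to a linear subspace.

**Theorem 1 (Uniform convergence).** *Under Assumption 1, for all $m$, $r$, $F$, $Z$, $\beta$ and $k\ge0$,*
$$
M\le M_k\le(1+\epsilon_k)M
$$
*in the Loewner order, where*
$$
\epsilon_k=\frac1c\,\min\bigg\{\Big(\sum_{l=1}^{k+1}l^{-1/2}\Big)^{-2},\ 15\times4^{-\sqrt{ck}}\bigg\}.
$$

The inequalities are preserved by averaging over blocks, and give $0\le\log|M_k(\xi)|-\log|M(\xi)|\le p\log(1+\epsilon_k)$ whenever $M(\xi)$ is nonsingular. The next result follows.

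**Corollary 1.** *A design that is locally or pseudo-Bayesian $D$-optimal for $M_k$, within any class of designs, has efficiency at least $1/(1+\epsilon_k)$ in that class under the exact likelihood.*

For logit and Poisson models, the guarantees for $k=1,2,3$ are 74%, 83% and 88%. They hold however large the blocks or the variance components, and however rare the events.

### 3.2 Binary response: a finite-dimensional approximation

For binary responses, the products $\chi_S=\prod_{j\in S}\ell_jw(t_j)^{-1/2}$ form an orthonormal basis given $u$. Put $\tau=h'(1-2h)/\{2h(1-h)\}$. Then $\partial\chi_{\{j\}}/\partial t_j=-w(t_j)^{1/2}-\tau(t_j)\chi_{\{j\}}$. Taking adjoints shows that if $b=\sum_{|S|\le k}b_S(u)\chi_S$, then $Tb$ has coefficients
$$
(Tb)_S=\operatorname{div}b_S-u^{\rm T}b_S+\sum_{j\in S}z_j^{\rm T}\{\tau(t_j)\,b_S+w(t_j)^{1/2}\,b_{S\setminus j}\},\qquad |S|\le k+1, \tag{3}
$$
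where $b_S=0$ for $|S|=k+1$. The only nonzero coefficients of $s$ are $s_{\{j\}}=f_jw(t_j)^{1/2}$. Thus $\|s-Tb\|^2=\sum_SE\{s_S-(Tb)_S\}^2$, and no sum over outcomes remains.

Let $M_{k,d}$ be obtained by restricting the $b_S$ to polynomials in $u$ of total degree at most $d$. If $b^{(1)},b^{(2)},\ldots$ is a basis of such fields, then
$$
M_{k,d}=F^{\rm T}(\bar W-B_2^{\rm T}B_1^{-}B_2)F,\qquad (B_1)_{il}=\langle Tb^{(i)},Tb^{(l)}\rangle,\qquad (B_2)_{ij}=\langle Tb^{(i)},\ell_j\rangle ,
$$
where $\bar W$ is diagonal with entries $E\{w(t_j)\}$.

By (3), each entry is a sum of expectations of a polynomial in $u$ times a function of at most two of the $t_j$. Conditioning on these two leaves a normal integral in at most two dimensions, whatever the value of $r$. The first member of the family is $M_{0,0}=F^{\rm T}(\bar W^{-1}+ZZ^{\rm T})^{-1}F$, the marginal quasi-likelihood matrix with its weights averaged over $u$.

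**Theorem 2 (Polynomial control variates).** *For the logit or probit link, let $\lambda$ be the largest eigenvalue of $ZZ^{\rm T}$, and let $\Gamma$ be the largest of $1+\lambda$ and the numbers $1/E\{h'(t_j)\}$. There is an absolute constant $C$ such that, for all $k\ge0$ and $d\ge1$,*
$$
M\le M_{k,d}\le\Big\{(1+\epsilon_k)^{1/2}+C\,\Gamma^2\Big(\frac{k+1}{d}\Big)^{1/2}\Big\}^2M .
$$

Relative error $\epsilon\in(0,1)$ is therefore reached with $k=O\{\log^2(2/\epsilon)\}$ and $d=O(\Gamma^4k/\epsilon^2)$. The matrix $B_1$ has at most $r(m+1)^k(r+d)^{\min(r,d)}$ rows. For fixed $\epsilon$, this is polynomial in two situations.

First, if $r$ is bounded, as for random intercepts and slopes, the size is polynomial in $m$ and $\Gamma$. In the strong dependence regime of Waite & Woods (2015), $\Gamma=O(m\sigma^2)$. Secondly, if $\Gamma$ is bounded, the size is polynomial in $m$ and $r$. This includes a fixed number of crossed random factors with any number of levels, provided that the variances, the $\eta_j$ and the replication of each level are bounded.

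## 4 Optimal designs for the logistic random intercept model

### 4.1 Limiting form of the optimal designs

From now on $h$ is the logistic function, so $w=h'$, and we work with the unstandardized block effect:
$$
t_j=\eta_j+u,\qquad \eta_j=\beta_0+\sum_{i=1}^q\beta_ix_j^{(i)},\qquad u\sim N(0,\sigma^2).
$$
Both $\beta$ and $\sigma$ are unknown. As in Yang et al. (2011), $\mathcal X=[-1,1]^{q-1}\times\mathbb R$ and $\beta_q\neq0$. Put
$$
\kappa=\int t^2w(t)\,dt=\frac{\pi^2}{3},\qquad \mu=\frac{m}{\sigma\sqrt{2\pi}},\qquad L=\min(m^{1/3},\sigma^{1/2}).
$$

**Assumption 2.** The number of factors $q$ is fixed, $m\to\infty$, $\sigma\to\infty$, $L^3/m\to\alpha_1$ and $L^4/\sigma^2\to\alpha_2$.

The last two limits always exist along a subsequence, and $\max(\alpha_1,\alpha_2)=1$. The value of $\beta$ may vary arbitrarily along the sequence.

For an absolutely continuous probability density $\rho$, let $I(\rho)=\int\rho'^2/\rho$ and
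$$
\mathcal E(\rho)=\kappa I(\rho)+\frac{\alpha_1}{2\kappa}\,|\{\rho>0\}|+\frac{q\alpha_2}{2}\int x^2\rho(x)\,dx , \tag{4}
$$
where the middle term contains the Lebesgue measure of $\{\rho>0\}$. The *profile* of a block is the empirical distribution of $\eta_1/L,\ldots,\eta_m/L$. A sequence of designs is *optimal to second order* if its objective function is within $o(L^{-2})$ of the supremum. In particular, exactly optimal designs have this property.

**Theorem 3 (Optimal designs).** *Under Assumption 2,*
$$
\sup_\xi\log|M_s(\xi)|=\log(\kappa\mu^q/\beta_q^2)-L^{-2}\{\min\mathcal E+o(1)\}.
$$
*If a block is drawn from a design that is optimal to second order, the Lévy distance from its profile to the set of minimizers of $\mathcal E$ tends to zero in probability. The minimizers are as follows.*

*(i) If $m/\sigma^{3/2}\to0$, they are the translates of*
$$
\rho(x)=\frac1{x_0}\cos^2\Big(\frac{\pi x}{2x_0}\Big),\qquad |x|\le x_0=\pi^2(2/9)^{1/3},
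$$
*and $\min\mathcal E=(81/4)^{1/3}$.*

*(ii) If $m/\sigma^{3/2}\to\infty$, the minimizer is the normal density with mean zero and variance $\pi\{2/(3q)\}^{1/2}$, and $\min\mathcal E=\pi(2q/3)^{1/2}$.*

*(iii) If $\alpha_1,\alpha_2>0$, every minimizer is the square of the first Dirichlet eigenfunction of $-4\kappa\,d^2/dx^2+q\alpha_2x^2/2$ on an interval $(-x_0,x_0)$, where $x_0$ minimizes the eigenvalue plus $\alpha_1x_0/\kappa$.*

*If $m/\sigma^2\to\infty$, the normal limit in (ii) also holds under $D$-optimality, both for $(\beta,\sigma)$ and for $\beta$ with $\sigma$ known.*

The three terms in (4) describe three losses. A unit is informative about the slopes only when $\eta_j$ is close to $-u$. If the nearby predictors are unbalanced about $-u$, slope and block effect are partly confounded, which gives the first term. Even under perfect balance, estimating $u$ has a fixed cost wherever units are present, which gives the second. The third arises because units far from zero are less likely to be close to $-u$.

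Appendix 1 gives explicit designs attaining the supremum to second order. The design built from the cosine-squared density has $D_s$-efficiency $1-O(m^{-2/3}+\sigma^{-1})$ in all three regimes.

### 4.2 Designs with few levels of the linear predictor

**Proposition 1.** *Let Assumption 2 hold, and let $\operatorname{eff}$ denote $D_s$-efficiency.*

*(i) If each block contains at most two distinct values of $\eta_j$, then*
$$
\limsup\ \operatorname{eff}(\xi)^q\le\frac{3}{\pi^2}\max_{\delta>0}\frac{\delta^2\arctan(\sinh\delta)}{\sinh\delta}\approx0.447 .
$$

*(ii) If the number of distinct values in a block is bounded, and the least distance between distinct values in a block diverges, then $\operatorname{eff}(\xi)\to0$.*

Part (ii) applies to every design that replicates a fixed finite set of marginal success probabilities. An example is the classical two-point design computed from attenuated parameter values.

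## 5 Discussion

Theorem 1 shows that, given the random effects, interactions of bounded order determine the information to any fixed relative accuracy. The order needed does not grow with the strength of dependence. Theorem 3 shows that strong dependence does change the form of the optimal design.

The results have several limitations. The bounds in Theorems 1 and 2 are worst-case bounds, and we do not claim that they are sharp. We have not studied numerical performance, and simulation may be faster in particular examples. These two theorems hold the variance components fixed, and they concern evaluation of the criterion; the search over blocks remains nonconvex. Theorem 3 is asymptotic, and its proof uses the canonical link. It would be of interest to know whether $\epsilon_k$ can be made to decay geometrically in $k$, and what replaces (4) when the slopes are also random.

## Appendix 1: Construction of the designs

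Call a density $\rho$ *regular* if it is even and supported on some $[-x_0,x_0]$, where $\rho^{1/2}$ is $C^1$, positive in the interior, and zero with nonzero derivative at the endpoints. For such a density, construct a design as follows.

1. Put $J=\min\{\sigma,(m/L^2)^{3/4}\}$. Place one auxiliary unit at $\eta=i\sigma/J$ for each integer $i$ with $|i|\le J^{5/4}$. If necessary add one more at $\eta=0$, so that the number $m'$ of remaining units is even. The first $q-1$ factors of the auxiliary units are zero.
2. Place the remaining, core, units in pairs, with $\eta/L$ at the quantiles of $\rho$ of orders $(2i-1)/m'$, for $i=1,\ldots,m'/2$.
3. For each sign vector in $\{-1,1\}^{q-1}$, form a block in which the first $q-1$ factors equal that vector for one member of every pair and its negative for the other. Solve for $x^{(q)}$ to obtain the required $\eta$, and give the $2^{q-1}$ blocks equal weight.

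There are $m-m'=o(m/L^2)$ auxiliary units. They serve to estimate the nuisance parameters. In cases (i) and (iii) of Theorem 3, take for $\rho$ a centred minimizer. In case (ii), take regular approximations to the normal density whose supports grow sufficiently slowly.

## Appendix 2: Proofs for Section 3

For functions and vector fields, write $\varphi_k=\Pi_k\varphi$ and $\varphi_{\le k}=\sum_{l\le k}\varphi_l$. Define
$$
\|b\|_w^2=E\sum_jw(t_j)(z_j^{\rm T}b)^2,\qquad A\varphi=\sum_jz_jE_j(\ell_j\varphi),\qquad A^*b=\sum_j\ell_jE_j(z_j^{\rm T}b).
$$
Since the weights depend only on $u$, we have $\|b\|_w^2=\sum_k\|b_k\|_w^2$.

**Lemma 1.** *If $b$ is admissible and $\|b\|_w<\infty$, then $b_{\le k}$ is admissible and*
$$
T(b_{\le k})=(Tb)_{\le k}+A^*b_k .
$$
*Moreover $A^*b_k$ lies in the range of $\Pi_{k+1}$, and $\|A^*b_k\|^2\le(k+1)\|b_k\|_w^2$.*

*Proof.* Let $b^S$ be the Hoeffding component of $b$ for the set $S$. Then
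$$
A^*b_k=\sum_{|S|=k+1}\ \sum_{j\in S}\ell_j\,z_j^{\rm T}b^{S\setminus j},
$$
and the inner sum is a Hoeffding component for $S$. Orthogonality over $S$ and the Cauchy–Schwarz inequality give
$$
\|A^*b_k\|^2\le(k+1)\sum_S\sum_{j\in S}E\{w(t_j)(z_j^{\rm T}b^{S\setminus j})^2\}\le(k+1)\|b_k\|_w^2 .
$$

Each $E_j$ preserves test functions, and $\nabla E_j\varphi=E_j\nabla\varphi+z_jE_j(\ell_j\varphi)$. Apply this to each factor of
$$
\Pi(x)=\sum_kx^k\Pi_k=\prod_j\{xI+(1-x)E_j\}.
$$
The map $\varphi\mapsto E_j(\ell_j\varphi)$ commutes with $E_i$ for $i\neq j$, and its values are fixed by $E_j$. Hence $\nabla\Pi(x)\varphi=\Pi(x)\nabla\varphi+(1-x)\Pi(x)A\varphi$. Summing the coefficients of $1,x,\ldots,x^k$ gives $\nabla(\varphi_{\le k})=(\nabla\varphi)_{\le k}+(A\varphi)_k$. Therefore
$$
-\langle b_{\le k},\nabla\varphi\rangle=-\langle b,\nabla(\varphi_{\le k})\rangle+\langle b_k,A\varphi\rangle=\langle(Tb)_{\le k}+A^*b_k,\varphi\rangle. \qquad\square
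$$

The negative log density of $u$ given $y$ has Hessian $H=I_r+\sum_j\omega_jz_jz_j^{\rm T}$. The inequality of Brascamp & Lieb (1976, Theorem 4.1) states that, under a density whose negative logarithm has positive definite Hessian $H$, every square-integrable $C^1$ function has variance at most $E(\nabla\varphi^{\rm T}H^{-1}\nabla\varphi)$. Applying it given $y$ and averaging, we obtain
$$
\|Q\varphi\|^2\le E(\nabla\varphi^{\rm T}H^{-1}\nabla\varphi). \tag{A1}
$$
The next lemma is its dual form, obtained by the argument of Hörmander (1965).

**Lemma 2.** *If $\psi\in L^2$ and $P\psi=0$, there is an admissible $b$ with $Tb=\psi$ and*
$$
\|b\|^2+c\|b\|_w^2\le E(b^{\rm T}Hb)\le\|\psi\|^2 .
$$

*Proof.* We have $\langle\psi,\varphi\rangle=\langle\psi,Q\varphi\rangle$. By (A1), the functional $\nabla\varphi\mapsto-\langle\psi,\varphi\rangle$ on gradients of test functions has norm at most $\|\psi\|$ for the inner product $E(X^{\rm T}H^{-1}Y)$. Represent it by a field $X$ of norm at most $\|\psi\|$, and put $b=H^{-1}X$. The first inequality follows from Assumption 1. $\square$

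*Proof of Theorem 1.* The lower bound is (2). Fix $v$ and put $g=Ps$. For admissible $b$, call $s-Tb-g$ its *residual*. A residual is annihilated by $P$, so it is orthogonal to $g$ and has squared norm $\|s-Tb\|^2-\|g\|^2$.

We use the following fact. If several fields have mutually orthogonal residuals $e_l$, their convex combination with weights proportional to $\|e_l\|^{-2}$ has a residual $e$ with
$$
\|e\|^{-2}=\sum_l\|e_l\|^{-2}. \tag{A2}
$$
If one of the residuals vanishes, we simply take the corresponding field.

*Step 1: an energy bound.* Let $b$ be given by Lemma 2 with $\psi=Qs$. Since $\nabla s=-\sum_j\omega_jf_jz_j$,
$$
\|Qs\|^2=\langle Tb,s\rangle=E\sum_j\omega_jf_jz_j^{\rm T}b .
$$
To justify the use of $s$ here, truncate its values smoothly, multiply by a widening cut-off in $u$, and apply dominated convergence. This is valid because $|b||s|$ and $|b^{\rm T}\nabla s|\le(\sum_j\omega_jf_j^2)^{1/2}(b^{\rm T}Hb)^{1/2}$ are integrable.

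As $E\sum_j\omega_jf_j^2=\|s\|^2$, it follows that
$$
E\sum_j\omega_j(f_j-z_j^{\rm T}b)^2+\|b\|^2=\|s\|^2-2\|Qs\|^2+E(b^{\rm T}Hb)\le\|g\|^2 .
$$
Put $D_0=E\sum_jw(t_j)(f_j-z_j^{\rm T}b_0)^2=\|s-A^*b_0\|^2$, and $D_l=\|b_l\|_w^2$ for $l\ge1$. Assumption 1 and orthogonality now give
$$
c\sum_{l\ge0}D_l+\|b\|^2\le\|g\|^2. \tag{A3}
$$

*Step 2: truncations have orthogonal residuals.* Let $e_l$ be the residual of $b_{\le l}$. Since $s=\Pi_1s$, Lemma 1 gives
$$
g+e_0=g_0+(s-A^*b_0),\qquad g+e_l=g_{\le l}-A^*b_l\quad(l\ge1). \tag{A4}
$$
In each case the second term lies in the range of $\Pi_{l+1}$. Hence $\|g+e_l\|^2\le\|g\|^2+(l+1)D_l$, that is, $\|e_l\|^2\le(l+1)D_l$.

Equation (A4) also shows that $g+e_l$ has order at most $l+1$, while $e_l$ has no component of order $l$ or less. For $l<l'$, therefore,
$$
\langle e_l,e_{l'}\rangle=\langle g+e_l,e_{l'}\rangle=0 .
$$
By (A2), the Cauchy–Schwarz inequality and (A3), a convex combination of $b_{\le0},\ldots,b_{\le k}$ has a residual $e$ with
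$$
\|e\|^{-2}\ge\sum_{l=0}^k\frac1{(l+1)D_l}\ge\frac{c}{\|g\|^2}\Big\{\sum_{l=0}^k(l+1)^{-1/2}\Big\}^2 .
$$
This proves the first bound in $\epsilon_k$.

*Step 3: iteration.* Suppose that $\tilde b$ has order at most $i$, and that its residual $\tilde e$ is such that $g+\tilde e$ has order at most $i+1$. Now let $b$ be given by Lemma 2 with $\psi=\tilde e$, so that $c\sum_l\|b_l\|_w^2\le\|\tilde e\|^2$. For $l>i$, Lemma 1 shows that the residual $e_l$ of $\tilde b+b_{\le l}$ again satisfies $g+e_l=g_{\le l}-A^*b_l$.

As in Step 2, $\|e_l\|^2\le(l+1)\|b_l\|_w^2$, and $\tilde e,e_{i+1},\ldots,e_{i'}$ are mutually orthogonal for any $i'>i$. By (A2), there is a field satisfying the hypothesis of this step with $i'$ in place of $i$, whose residual obeys
$$
\|e\|^2\le\frac{\|\tilde e\|^2}{1+x^2},\qquad x=c^{1/2}\sum_{l=i+1}^{i'}(l+1)^{-1/2}. \tag{A5}
$$
This field differs from $\tilde b$ by at most $\|\tilde e\|$ in norm.

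Start from the field of order zero in Step 2, for which $\|e_0\|^2\le\|g\|^2/c$. Let
$$
X=c^{1/2}\sum_{l=1}^k(l+1)^{-1/2}\ge2\sqrt{ck}-2\sqrt2 .
$$
If $X\ge1$, split $1,\ldots,k$ into consecutive groups that each have $x\in[1,3]$. This is possible because every term is less than one. On $[1,3]$ we have $1+x^2\ge2^x$, so repeated use of (A5) gives $\|e\|^2\le2^{-X}\|g\|^2/c$. If $X<1$, keep the starting field. In both cases
$$
\|e\|^2\le2^{1-X}\|g\|^2/c\le15\times4^{-\sqrt{ck}}\,\|g\|^2/c. \qquad\square
$$

Each iteration at least halves the squared norm of the residual. Summing the resulting geometric series, we see that the field attaining either bound satisfies
$$
\|s-Tb\|^2\le(1+\epsilon_k)\|g\|^2,\qquad \|b\|\le5c^{-1/2}\|g\|. \tag{A6}
$$

*Proof of Theorem 2.* Identify functions with their coefficient vectors in the basis $\chi_S$. By (3), $T=T_0+V$, where $T_0=\operatorname{div}-u^{\rm T}$ and $V$ is multiplication by a matrix-valued function of $u$. In this proof $\nabla$ acts on coefficients, so that $T_0=-\nabla^*$ under the standard normal law. The operator $\mathcal N=\nabla^*\nabla$ multiplies Hermite polynomials of degree $n$ by $n$.

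Fix an even smooth function $\vartheta:\mathbb R\to[0,1]$, supported in $[-1,1]$, with $\vartheta(0)=1$. Let $\Theta=\vartheta\{(\mathcal N/d)^{1/2}\}$ act on each coefficient. For $b$ as in (A6), the field $\Theta b$ is allowed in the definition of $M_{k,d}$, and
$$
\|s-T\Theta b\|\le\|s-Tb\|+\|s-\Theta s\|+\|(\Theta T-T\Theta)b\|. \tag{A7}
$$

For both links, $\tau$ and $w^{1/2}$ have bounded derivatives. Also $|z_j|^2\le\lambda$. Writing $|f|^2=\sum_jf_j^2$, we have
$$
\|s-\Theta s\|\le Cd^{-1/2}\|\mathcal N^{1/2}s\|\le C(\lambda/d)^{1/2}|f| .
$$
The statistic $Y=\sum_jf_jy_j$ satisfies $\langle g,Y\rangle=\sum_jf_j^2E\{h'(t_j)\}\ge|f|^2/\Gamma$. Conditioning on $u$ and using the Gaussian Poincaré inequality gives $\operatorname{var}(Y)\le(1/4+\lambda)|f|^2\le\Gamma|f|^2$. Hence $\|g\|^2\ge|f|^2/\Gamma^3$, and the second term in (A7) is at most $C\Gamma^2d^{-1/2}\|g\|$.

By (A6), it remains to show that $\Theta T-T\Theta$ has norm at most $C\Gamma\{(k+1)/d\}^{1/2}$. Since $V$ grows at most linearly, the identity defining $Tb$ extends to test functions with polynomial coefficients. It therefore suffices to bound the adjoint commutator on polynomials. By truncating $\tau$ and passing to the limit, we may also take $V$ to be bounded.

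The operator $T_0$ maps Hermite degree $n$ to degree $n+1$ with norm at most $(n+1)^{1/2}$. The eigenvalues of $\Theta$ on these two spaces differ by at most $C\{d(n+1)\}^{-1/2}$. Thus $\|\Theta T_0-T_0\Theta\|\le Cd^{-1/2}$.

For $V$, we use a standard commutator argument with the self-adjoint operator
$$
\mathcal D=\begin{pmatrix}0&\nabla^*\\ \nabla&0\end{pmatrix}.
$$
The upper left block of $\vartheta(\mathcal D/d^{1/2})$ is $\Theta$. Let $V$ act on both components. The two nonzero blocks of $\mathcal DV-V\mathcal D$ are the pointwise maps $b\mapsto\{(\partial_aV)b\}_{a\le r}$ and $X=(X_a)_{a\le r}\mapsto-\sum_a(\partial_aV)X_a$. By (3) and the Cauchy–Schwarz inequality over $j\in S$, their values have squared norms at most
$$
C(k+1)\sum_S\sum_j|z_j|^2(z_j^{\rm T}b_S)^2,\qquad C(k+1)\sum_S\sum_j(z_j^{\rm T}X_Sz_j)^2 ,
$$
where $X_S$ is an $r\times r$ matrix. Since $|z_j|^2\le\lambda$ and $\sum_jz_jz_j^{\rm T}\le\lambda I_r$, both maps have norm at most $C(k+1)^{1/2}\lambda$.

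Duhamel's formula gives $\|e^{{\rm i}t\mathcal D}V-Ve^{{\rm i}t\mathcal D}\|\le|t|\,\|\mathcal DV-V\mathcal D\|$. Writing $\vartheta$ as a Fourier integral, we obtain $\|\Theta V-V\Theta\|\le C\lambda\{(k+1)/d\}^{1/2}$, as required. $\square$

## Appendix 3: Proofs for Section 4

Primes on functions of $u$ denote derivatives in $u$. Put
$$
R=\sum_j\ell_j,\qquad S_i(u)=\sum_jt_j^iw(t_j),\qquad \gamma(u)=e^{-u^2/(2\sigma^2)},
$$
where now $\ell_j=y_j-h(t_j)$. In this scale $Tb=b'+b(R-u/\sigma^2)$ and $H=S_0+\sigma^{-2}$, and the density of $u$ is $\mu\gamma/m$. Define
$$
s_i=\sum_jx_j^{(i)}\ell_j\ \ (i<q),\qquad s_q=\sum_jt_j\ell_j,\qquad s_{q+1}=u/\sigma,\qquad s_{q+2}=u^2/\sigma^2-1 .
$$
For $i<q$, $Ps_i$ is the score for $\beta_i$, while $Ps_q$ is the score for a common rescaling of $\beta$ and $\sigma$. The scores for $\beta_0$ and $\sigma$ are proportional to $Ps_{q+1}$ and $Ps_{q+2}$, because $PTb=0$ for $b=1$ and $b=u$.

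Divide $s_1,\ldots,s_{q-1}$ by $\mu^{1/2}$, $s_q$ by $(\kappa\mu)^{1/2}$ and $s_{q+2}$ by $2^{1/2}$. Let $\tilde M(\xi)$ be the Gram matrix of the $q+2$ resulting marginal scores, averaged over $\xi$. Let $\tilde M_s$ be its Schur complement for the first $q$ coordinates. The map from these coordinates to the slopes has determinant $\beta_q$, so $|M_s|=\kappa\mu^q\beta_q^{-2}|\tilde M_s|$. Since $\int S_0\,du=m$ and $\int S_2\,du=\kappa m$, the diagonal entries of $\tilde M$ are at most one.

Define the loss of a block by $\Lambda(\zeta)=\sum_{i\le q}\{1-\tilde M_{ii}(\zeta)\}$. By Hadamard's inequality,
$$
\log|\tilde M_s(\xi)|\le-\int\Lambda(\zeta)\,\xi(d\zeta). \tag{A8}
$$
Moreover,
$$
\Lambda\ge\Lambda_0+\frac{\Delta}{\kappa m},\qquad \Lambda_0=\frac1m\int(1-\gamma)\Big\{(q-1)S_0+\frac{S_2}{\kappa}\Big\}du,\qquad \Delta=\frac m\mu\|Qs_q\|^2 . \tag{A9}
$$

We evaluate $\Delta$ using fields of order one, $b=a(u)-e(u)R$, with $a$ and $e$ bounded and Lipschitz. Integration by parts gives $\|Tb\|^2=E(b'^2+Hb^2)$. Also $s_q'=R-S_1$, $R'=-S_0$, $E(R\mid u)=0$ and $E(R^2\mid u)=S_0$. Consequently
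$$
\|Qs_q\|^2=\mathcal L(a,e)+\|Q(s_q-Tb)\|^2, \tag{A10}
$$
where
$$
\mathcal L(a,e)=2\langle s_q,Tb\rangle-\|Tb\|^2=E\{2aS_1+2eS_0-(a'+eS_0)^2-e'^2S_0-H(a^2+e^2S_0)\}.
$$

**Lemma 3 (Lower bound).** *For any sequence of blocks, $\liminf L^2\Lambda\ge\min\mathcal E$. If $L^2\Lambda\to\min\mathcal E$, the Lévy distance from the profile to the set of minimizers tends to zero. The minimizers are as stated in Theorem 3.*

*Proof.* We pass to subsequences freely, and may assume that $L^2\Lambda$ is bounded and $\sigma\ge1$. As $\mathcal E$ is invariant under reflection, we work with the points $-\eta_j$.

For $K>1$, put $\theta_K=S_0/(S_0+K)$ and $e=1/\{2(S_0+K)\}$. Since $|S_0'|\le S_0$, both $e'^2S_0$ and $\sigma^{-2}e^2S_0$ are at most $\theta_K/(4K)$. Using $\theta_K^2\le\theta_K$ in (A10), we obtain
$$
\Delta\ge\int\gamma\,\Big\{2aS_1-Ha^2-a'^2-|a'|\theta_K+\frac{K-1}{2K}\,\theta_K\Big\}\,du . \tag{A11}
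$$

Let $n(t)=\int_t^\infty xw(x)\,dx$, which is the entropy of a binary variable with mean $h(t)$. It satisfies
$$
w\le n\le4(1+|t|)w,\qquad |n'|\le n,\qquad |n''|\le2n,\qquad \int n\,dt=\kappa .
$$
Put $N(u)=\sum_jn(t_j)$, so that $N'=-S_1$ and $S_0\le N$.

*Step 1: location of the units.* Since $\Lambda_0\to0$, the proportion of units with $|\eta_j|>\epsilon\sigma$ tends to zero for each $\epsilon>0$. The functions $L^2\{1-\gamma(Lx)\}$ increase with $|x|$ and converge locally uniformly to $\alpha_2x^2/2$. So if $\alpha_2>0$, the profiles are tight, and along a subsequence with limit $\rho$,
$$
\liminf L^2\Lambda_0\ge\frac{q\alpha_2}2\int x^2\,d\rho. \tag{A12}
$$

*Step 2: regularity when $\alpha_1>0$.* Here $m\asymp L^3$ and $\Delta=O(L)$. Taking $a=0$ and $K=2$ in (A11) gives $\int\gamma\theta_2=O(L)$. Separating the terms with $|t_j|>L$ shows that $N\le8LS_0+N_1$, where $N_1\to0$ both uniformly and in $L^1$. Hence $\int\gamma N/(N+L)=O(L)$.

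Next take $a=S_1/(N+L)$. Then $|a|$ and $|a'|$ are at most $3N/(N+L)$, and $2aS_1-S_0a^2\ge N'^2/(N+L)$. So (A11) gives $\int\gamma N'^2/(N+L)=O(L)$. The function
$$
\Psi(x)=\Big[\frac{L\{N(Lx)+L\}}{\kappa m}\Big]^{1/2}
$$
therefore satisfies $\int\Psi'^2=O(1)$ on $|x|\le\sigma/L$, and is uniformly Hölder continuous there. The rest of this step concerns that range.

Fix $\delta>0$. On $\{\Psi\ge\delta\}$, $N$ is at least of order $L^2$, so $S_0\to\infty$ and $\theta_K\to1$ uniformly. This set thus has bounded measure. By Hölder continuity, $\{\Psi\ge2\delta\}$ meets only a bounded number of the intervals $[i,i+1)$, $i\in\mathbb Z$. On the remaining set $S_0\le4\delta^2\kappa m/L$, so its contribution to $\int S_0\,du$ is at most
$$
(4\delta^2\kappa m/L+2)\int_{|u|\le\sigma}\theta_2\,du\le C\delta^2m+o(m).
$$
Now $S_0/m$ is the density of a randomly chosen $-\eta_j$ plus a standard logistic variable. With Step 1, this shows that all but a proportion $C\delta^2+o(1)$ of the units lie in a bounded number of intervals of length $L$.

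*Step 3: clusters.* There are finitely or countably many sequences of centres $c_i=o(\sigma)$, with $|c_i-c_{i'}|/L\to\infty$ for $i\ne i'$, with the following property. The empirical distributions of $(-\eta_j-c_i)/L$ converge vaguely to nonzero measures $\rho_i$ whose masses sum to one.

If $\alpha_2>0$, this follows from Step 1 with the single centre $c_1=0$. Otherwise it follows from Step 2 by the concentration-compactness selection of Lions (1984). Explicitly, order the unit intervals by mass, pass to a subsequence along which the masses converge and the mutual distances converge or diverge, and group the intervals that stay at bounded distance.

*Step 4: passage to the limit.* Take finitely many smooth, compactly supported functions $A_i$, and define $a$ by $\gamma(u)a(u)=L^{-1}\sum_iA_i\{(u-c_i)/L\}$. On the support of $a$ we have $\gamma\to1$, $a=O(L^{-1})$ and $a'=O(L^{-2})$. Since $\int\gamma aS_1=\int(\gamma a)'N$,
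$$
\frac{L^2}m\int\gamma\,(2aS_1-Ha^2-a'^2-|a'|\theta_K)\,du\to\sum_i\int(2\kappa A_i'-A_i^2)\,d\rho_i .
$$
The supremum of the $i$th term over $A_i$ is $\kappa^2I(\rho_i)$, and it is infinite unless $\rho_i$ has an absolutely continuous density (Huber, 1981, §4.4).

If $\alpha_1>0$, the equicontinuity in Step 2 shows that $\Psi^2(c_i/L+\cdot)$ converges locally uniformly to this density. Then $\theta_K\to1$ wherever the density is positive, and Fatou's lemma gives $\liminf L^{-1}\int\gamma\theta_K\ge\sum_i|\{\rho_i>0\}|$. Letting $K\to\infty$ in (A11), we conclude in all cases that
$$
\liminf\frac{L^2\Delta}{\kappa m}\ge\sum_i\Big\{\kappa I(\rho_i)+\frac{\alpha_1}{2\kappa}|\{\rho_i>0\}|\Big\}. \tag{A13}
$$

*Step 5: minimization.* Suppose that $\alpha_2=0$, so that $\alpha_1=1$. Let $\rho_i$ have mass $p_i$, and put $l_i=|\{\rho_i>0\}|$. Wirtinger's inequality for $\rho_i^{1/2}$, on each component of $\{\rho_i>0\}$, gives $I(\rho_i)\ge4\pi^2p_i/l_i^2$. Equality requires a cosine-squared density on a single interval. The $i$th term of (A13) is thus at least
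$$
\min_{l>0}\Big(\frac{4\pi^2\kappa p_i}{l^2}+\frac l{2\kappa}\Big)=(81p_i/4)^{1/3},
$$
with the minimum at $l^3=16\pi^2\kappa^2p_i$. Finally $\sum_ip_i^{1/3}\ge1$, with equality only for a single cluster. This proves the lemma in case (i).

If $\alpha_2>0$, then (A9), (A12) and (A13) give $\liminf L^2\Lambda\ge\mathcal E(\rho)$, and it only remains to identify the minimizers. For $\alpha_1=0$, we use the Cramér–Rao inequality $I(\rho)\int x^2\rho\ge1$, in which equality holds only for centred normal densities. Minimizing over the variance gives case (ii).

For $\alpha_1>0$, a minimizer exists. Indeed, along a minimizing sequence $\rho^{1/2}$ is bounded in $H^1$ and the second moments are bounded, and each term of (4) is lower semicontinuous. Symmetric decreasing rearrangement does not increase the first two terms, and strictly decreases the third unless it leaves $\rho$ unchanged. So a minimizer is positive exactly on some $(-x_0,x_0)$, and the Rayleigh principle gives case (iii). $\square$

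**Lemma 4 (Upper bound).** *For regular $\rho$, the design in Appendix 1 satisfies $-L^2\log|\tilde M_s|\le\mathcal E(\rho)+o(1)$.*

*Proof.* First consider a block containing only the core units. Let $\rho_L(u)=\rho(u/L)/L$ and $U=[-x_0L-1,x_0L+1]$. The counting function of the points $-\eta_j$ differs from the distribution function of $m'\rho_L$ by at most one. Therefore, uniformly in $u$,
$$
S_0=m'\,w*\rho_L+O(1),\qquad S_1=-m'\,n*\rho_L'+O(1).
$$
In particular $LS_0(Lx)/m\to\rho(x)$ and $L^2S_1(Lx)/m\to-\kappa\rho'(x)$.

We have $\rho(x)\asymp(x_0-|x|)^2$ on its support, and $m\ge L^3$. Hence every point of $U$ is within a bounded distance of a unit, and $S_0$ is bounded away from zero on $U$. Also, at most $C(1+mD^3/L^3)$ units lie within distance $D$ of $\pm x_0L$. Finally, $\rho'^2\le C\rho$ and the Cauchy–Schwarz inequality give $(n*\rho_L')^2\le CL^{-3}\,w*\rho_L$, so that $S_1^2/S_0\le Cm/L^3$ on $U$. These bounds and dominated convergence yield
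$$
\int_U\frac{S_1^2}{S_0}=\frac m{L^2}\{\kappa^2I(\rho)+o(1)\},\qquad\int_U\frac1{S_0}=o(L),\qquad\int_{|u|>x_0L}S_2=O\Big(\frac m{L^3}\Big). \tag{A14}
$$

Let $\vartheta$ be a smooth cut-off with values in $[0,1]$ and uniformly bounded derivatives, equal to one on $[-x_0L,x_0L]$ and supported in $U$. Take $a=0$ and $e=\vartheta/(2S_0)$. Then
$$
\frac m\mu\,\mathcal L(0,e)\le\int(\vartheta-\vartheta^2/2)\,du\le x_0L+1 .
$$
Here $Tb=-e'R+eS_0-eR^2+eRu/\sigma^2$. On $U$, the function $e$ and its first two derivatives are $O(1/S_0)$, the ratio $u/\sigma^2$ is bounded, and $E(R^4\mid u)=O(S_0^2)$. Differentiating gives $(Tb)'=\vartheta R+\Xi$, where $\Xi$ vanishes outside $U$ and $E(\Xi^2\mid u)=O(1)$. Hence
$$
(\vartheta s_q-Tb)'=-\vartheta S_1+\vartheta's_q-\Xi .
$$
Apply (A1) to $\vartheta s_q-Tb$, and bound $\|Q\{(1-\vartheta)s_q\}\|$ by $\|(1-\vartheta)s_q\|$. Since $E(s_q^2\mid u)=S_2$ and $L\le m/L^2$, the triangle inequality and (A14) give
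$$
\frac m\mu\|Q(s_q-Tb)\|^2\le\frac m{L^2}\{\kappa^2I(\rho)+o(1)\}.
$$
By (A10), $L^2\Delta/(\kappa m)$ is at most the sum of the first two terms of $\mathcal E(\rho)$, plus $o(1)$. As $1-\gamma\le u^2/(2\sigma^2)$, the quantity $L^2\Lambda_0$ is at most the third term plus $o(1)$.

Now restore the auxiliary units. Conditioning on more responses cannot increase the mean conditional variance of the core part of $s_q$. The auxiliary part has squared norm at most $\kappa\mu(m-m')/m=o(\mu/L^2)$. For $i<q$, the pairing makes $s_i$ a function of $y$ alone, so $Qs_i=0$. Discarding all other contributions of the auxiliary units costs at most $q(m-m')/m$. Thus $L^2\Lambda\le\mathcal E(\rho)+o(1)$.

It remains to eliminate the nuisance parameters. Estimate $u/\sigma$ by $J^{-1}\sum(y_j-1/2)$, summing over the auxiliary units. Their grid has spacing at least one, so given $u$ the number of them with $y_j\ne1(t_j>0)$ has bounded fourth moment. If every $y_j$ equalled this indicator, the error would be $O(J^{-1})$ whenever $|u|/\sigma\le J^{1/4}$. The complementary event is negligible by the normal tail bound. The error is therefore $O(J^{-1})$ in $L^4$, and so
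$$
\|Qs_{q+1}\|+\|Qs_{q+2}\|=O(J^{-1}). \tag{A15}
$$

Averaging over sign vectors removes all off-diagonal entries in the first $q-1$ rows of $\tilde M$. The functions $s_q,s_{q+1},s_{q+2}$ are orthogonal, so $\langle Ps_i,Ps_l\rangle=-\langle Qs_i,Qs_l\rangle$ for any two of them. By (A15), the nuisance block of $\tilde M$ is $I_2-O(J^{-2})$, and eliminating it reduces $\tilde M_{qq}$ by $O(\Lambda/J^2)$. Hence $-\log|\tilde M_s|=\Lambda\{1+o(1)\}$. $\square$

*Proof of Theorem 3.* In cases (i) and (iii), the centred minimizers are regular. In case (ii), subtract a small constant from the square root of the normal density, take the positive part, square and renormalize. This gives regular densities with $\mathcal E$ arbitrarily close to the minimum. The expansion of the supremum now follows from (A8) and Lemmas 3 and 4.

For designs that are optimal to second order, (A8) gives $\int L^2\Lambda\,d\xi\le\min\mathcal E+o(1)$. Lemma 3 gives $\inf_\zeta L^2\Lambda\ge\min\mathcal E-o(1)$. By Markov's inequality, $L^2\Lambda\to\min\mathcal E$ in $\xi$-probability, and Lemma 3 yields the convergence of the profiles.

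Finally let $m/\sigma^2\to\infty$, so that $J^{-2}$ and $\mu^{-1}$ are both $o(L^{-2})$. Consider $D$-optimality for $(\beta,\sigma)$. The bound (A8) also holds for $|\tilde M|$. By (A15), the nuisance block of the constructed design changes the log determinant by $o(L^{-2})$. The preceding argument therefore applies.

If $\sigma$ is known, we omit $s_{q+2}$ and replace $s_q$ by $s_q-s_{q+2}$, which corresponds to rescaling $\beta$ alone. Uniformly over blocks, this changes $\tilde M_{qq}$ by $O\{\mu^{-1}+(\Lambda/\mu)^{1/2}\}=o(L^{-2}+\Lambda)$. For the constructed design, the remaining off-diagonal entry is $o(L^{-1})$ by (A15). The argument applies again. $\square$

*Proof of Proposition 1.* By Theorem 3, $\sup|\tilde M_s|\to1$, and by Hadamard's inequality $|\tilde M_s|\le\tilde M_{qq}$. It suffices to bound $\tilde M_{qq}$ along any sequence of blocks of the stated kind. From (A10) with $e=0$,
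$$
\kappa m\,\tilde M_{qq}\le\int\Big\{\sum_jw(t_j)(t_j-a)^2+a'^2+a^2/\sigma^2\Big\}\,du. \tag{A16}
$$

For (ii), fix $D>0$. Around each distinct level, take $a=t_j$ for $|t_j|\le D$, and let $a$ return linearly to zero at $|t_j|=2D$. The right-hand side of (A16) is then at most $4m\int_{|t|>D}t^2w(t)\,dt+O(1)$. Letting $D\to\infty$ proves (ii).

For (i), let the two values of $t_j$ be $t\pm\delta$. By (ii), we may assume that $\delta$ is bounded. Put $w_\pm=w(t\pm\delta)$, and take
$$
a=t+\delta\,\frac{w_+-w_-}{w_++w_-}
$$
on $|t|\le D$, cut off smoothly outside. The last two terms of (A16) contribute $O(1)$. By symmetry, a unit at either level contributes the same amount. As $D\to\infty$ this amount tends, uniformly for bounded $\delta$, to
$$
2\delta^2\int\frac{w_+w_-}{w_++w_-}\,dt=\frac{\delta^2}2\int\frac{dt}{1+\cosh\delta\cosh t}=\frac{\delta^2\arctan(\sinh\delta)}{\sinh\delta}. \qquad\square
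$$
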